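\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\SD}{\Sigma\Delta}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Quantization for Sums of Self-Affine Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every self-affine set in $\R^d$ that does not lie in a hyperplane is arithmetically thick: a sum of finitely many copies of it has non-empty interior. Feng and Wu proved this in the plane, and in higher dimensions under algebraic hypotheses on the linear parts. Our theorem needs no such hypothesis and no separation condition, and the number of copies does not depend on the translations. The proof expands a given point by a stable feedback quantizer whose error is measured in a moving ellipsoid. Stability comes from restricting a matrix problem to the diagonal in a suitable basis. The same construction shows that the $k$-fold convolution of any self-affine measure on such a set has Frostman exponent $d-O(k^{-1/2})$. In particular, all of these measures are $L^2$-flattening.
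\end{abstract}
\begin{IEEEkeywords}
Self-affine sets, arithmetic sums, quantization, noise shaping, convolution, $L^2$-flattening
\end{IEEEkeywords}

\section{Introduction}

Let $f_i(x)=T_ix+t_i$, $i=1,\dots,m$, be affine maps of $\R^d$ with
\begin{equation}\label{eq:ifs}
\|T_i\|\le\rho<1,\qquad |\det T_i|\ge\delta>0 .
\end{equation}
The \emph{self-affine set} of these maps is the unique non-empty compact set $E=\bigcup_if_i(E)$. Given probabilities $p_i>0$, the \emph{self-affine measure} is the unique probability measure $\mu=\sum_ip_i\,\mu\circ f_i^{-1}$ supported on $E$. Write
\[
E^{(k)}=\{x_1+\dots+x_k:\ x_1,\dots,x_k\in E\}.
\]
Following Feng and Wu \cite{FW}, a compact set $E$ is called \emph{arithmetically thick} if $E^{(k)}$ has non-empty interior for some $k$. A subset of an affine hyperplane is never arithmetically thick. The question left open by \cite{FW} is whether, for self-affine sets in dimension $d\ge3$, this is the only obstruction.

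There is a parallel question for measures. One calls $\mu$ \emph{$L^2$-flattening} if for every $\epsilon>0$ there is a $k$ with
\begin{equation}\label{eq:flat}
\int_{|\xi|\le\lambda}|\widehat\mu(\xi)|^{2k}\,d\xi=O(\lambda^{\epsilon})\qquad\text{as }\lambda\to\infty .
\end{equation}
The two questions share a difficulty. The small pieces of $E$ can be exponentially thin, and when the $T_i$ do not commute, different pieces are thin in different directions.

\subsection{Background and prior work}

On the line, Cabrelli, Hare and Molter \cite{CHM} and Astels \cite{As} give conditions under which a finite sum of Cantor sets contains an interval.

The closest work to ours is that of Feng and Wu \cite{FW}. They prove arithmetic thickness for sets that are uniformly non-flat in every ball, and for self-similar sets not lying in a hyperplane. Self-affine sets are in general not uniformly non-flat. For those that do not lie in a hyperplane, Feng and Wu obtain arithmetic thickness in three cases: the $T_i$ commute; the $T_i$ have no common proper non-zero invariant subspace and some product of them has a simple dominant eigenvalue; or $d=2$.

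G\"unt\"urk \cite{Gu} connects the interior of a single self-affine set with quantization, through simultaneous beta-encodings. Hare and Sidorov \cite{HS} prove that there is an interior for certain systems with a common linear part of large determinant, and Feng and Feng \cite{FF} do so for typical translations when the linear parts are large enough.

For measures, Kaufman \cite{Ka} and Tsujii \cite{Ts} establish flattening for Bernoulli convolutions and for self-similar measures on the line. Rossi and Shmerkin \cite{RS} treat uniformly perfect measures on the line. Khalil \cite{Kh} treats measures on $\R^d$ that do not concentrate near hyperplanes inside most balls, a property that self-affine measures need not have. Algom and Khalil \cite{AK} prove flattening for images of self-similar measures on non-degenerate curves. Power decay of $\widehat\mu$ implies both flattening and arithmetic thickness, and Li and Sahlsten \cite{LiS} prove it under hypotheses on the group generated by the $T_i$. Such decay fails already for the middle-thirds Cantor measure.

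The argument below does not use the algebraic structure of the linear parts at all.

\subsection{Contributions}

We answer both questions affirmatively. Suppose that $E$ is not contained in a hyperplane. Corollary \ref{cor:main} gives an integer $k_0=k_0(d,m,\rho,\delta)$ and a point $b$ such that
\[
k_0b+(k-k_0)\conv E\ \subseteq\ E^{(k)}\ \subseteq\ k\conv E\qquad(k\ge k_0).
\]
Thus $E^{(k)}$ fills its convex hull, apart from a boundary layer whose width is bounded independently of $k$. For every self-affine measure on $E$ and all large $k$, it also gives
\[
\mu^{*k}(B(x,r))\le C_k\,r^{\,d-C/\sqrt k}\qquad(x\in\R^d,\ 0<r\le1),
\]
together with a lower bound of exponent $d+C/\sqrt k$ near the mean. Flattening follows (Corollary \ref{cor:fourier}), and both properties pass to polynomial images (Corollary \ref{cor:poly}). We know of no earlier result that covers all self-affine sets or all self-affine measures.

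The method takes from the work of Lybrand and Saab \cite{LS} on quantized low-rank matrix recovery the view that a quantizer matters only through a state equation and a bound on the state, in whichever norm suits the problem. One step also resembles a technique, which they adapt from Oymak, Mohan, Fazel and Hassibi \cite{OMFH}, to control an unknown matrix by passing to its own singular basis and restricting the problem to the diagonal, where an argument about vectors applies. Here the unknown matrix is the covariance of the sum at the next step of the quantizer, and the restriction is carried out in Lemma \ref{lem:compare}. Expanding a point by refining a sum of pieces of $E$ is also the strategy of \cite{FW}. What is new is a rule for how fast to refine each summand (Lemma \ref{lem:schedule}), which keeps every piece small compared with the whole sum in every direction.

\section{Preliminaries}

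\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $B(x,r)$ for a closed ball. For symmetric matrices, $P\preceq Q$ means that $Q-P$ is positive semidefinite. For positive definite $\Gamma$ we put $\|x\|_\Gamma=|\Gamma^{-1/2}x|$. Thus
\begin{equation}\label{eq:norms}
P\preceq aQ\quad\Longrightarrow\quad\|x\|_Q\le\sqrt a\,\|x\|_P .
\end{equation}
The length of a word $w$ is $|w|$, and $\varnothing$ is the empty word.

\begin{defn}[Balanced family]
Positive definite $d\times d$ matrices $P_1,\dots,P_k$ with sum $P$ are \emph{balanced} if $\tr(P^{-1}P_j)=d/k$ for every $j$.
\end{defn}

This is a matrix form of the radial isotropic position of Barthe \cite{Ba} and Forster \cite{Fo}. It is preserved by a common congruence $P_j\mapsto SP_jS^{T}$, and it implies $P_j\preceq(d/k)P$.

\subsection{Preliminaries on $\SD$ quantization}

A first-order $\SD$ quantizer replaces inputs $y_n$ by elements $q_n$ of a finite alphabet and carries the error forward in a state,
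\[
u_n=u_{n-1}+y_n-q_n .
\]
It is stable if the state stays bounded. We take $u_0$ to be the vector to be expanded and $y_n=0$, and we ask for $\|u_n\|_{\Gamma_n}\le1$ with $\Gamma_n\to0$. Then $u_0=\sum_nq_n$ exactly. Both $\Gamma_n$ and the alphabet will depend on the earlier outputs. The alphabet will be a sum of $k$ finite sets, and rounding is done by the following classical fact.

\begin{lem}[Shapley--Folkman \cite{St}]\label{lem:SF}
Let $\A_1,\dots,\A_k\subset\R^d$ be non-empty. Every point of $\sum_j\conv\A_j$ can be written as $\sum_jz_j$, where $z_j\in\conv\A_j$ for all $j$ and $z_j\in\A_j$ for all but at most $d$ indices $j$.
\end{lem}

\subsection{Preliminaries on self-affine measures}

We isolate the property of self-affine measures that the proofs use. Let $\omega=(\omega_1,\omega_2,\dots)$ be a random sequence of letters from a finite set, with any law, and let $X=X(\omega)$ be a bounded random vector in $\R^d$. By a word we always mean one that is a prefix of $\omega$ with positive probability. Let $c_w$ and $\Gamma_w$ be the mean and the covariance matrix of $X$, conditioned on $\omega$ beginning with $w$.

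\begin{defn}[Regular measure]\label{def:reg}
Let $\Lambda,R\ge1$. A measure is \emph{$(\Lambda,R)$-regular} if it is the law of such an $X$, every $\Gamma_w$ is positive definite, and
\begin{equation}\label{eq:reg}
e^{-\Lambda}\Gamma_w\preceq\Gamma_v\preceq e^{-1}\Gamma_w,\qquad\|c_v-c_w\|_{\Gamma_w}\le R
\end{equation}
whenever $v$ extends $w$ by one letter.
\end{defn}

The definition is invariant under invertible affine maps. It compares a piece only with its parent, so the eccentricity of $\Gamma_w$ may be unbounded.

\begin{lem}\label{lem:selfaffine}
If the self-affine set $E$ is not contained in a hyperplane, then $\mu$ is $(\Lambda,R)$-regular, with $\Lambda$ and $R$ depending only on $d,m,\rho,\delta$ and $p=\min_ip_i$.
\end{lem}

\begin{proof}
The support of $\mu$ is $E$, so its covariance is positive definite. Change coordinates so that $\mu$ has mean $0$ and covariance $I$. In the new coordinates write $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ as $x\mapsto T_wx+t_w$. Conjugation preserves eigenvalues, so $T_w$ has spectral radius at most $\rho^{n}$ and $|\det T_w|\ge\delta^n$. Taking second moments in the equation for $\mu$ gives
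\begin{equation}\label{eq:moments}
I=\sum_{|w|=n}p_{w_1}\cdots p_{w_n}\,(T_wT_w^T+t_wt_w^T).
\end{equation}
In particular $\|T_i\|\le p^{-1/2}$.

Consider the compact set of all $m$-tuples of matrices of norm at most $p^{-1/2}$ whose products of length $n$ have spectral radius at most $\rho^n$, for every $n$. The theorem of Berger and Wang \cite{BW} states that, for a finite set of matrices, the largest norm and the largest spectral radius of a product of length $n$ have the same upper exponential growth rate. So each tuple in our set has an $L$ such that all products of length $L$ have norm less than $e^{-1/2}$. This condition is open, and it passes to multiples of $L$. By compactness one $L=L(d,m,\rho,p)$ works for all the tuples.

Use the words of length $L$ as letters, drawn independently with the product weights, and let $X=\lim_nf_{\omega_1}\circ\dots\circ f_{\omega_n}(0)$. Then $X$ has law $\mu$, and $c_w=t_w$, $\Gamma_w=T_wT_w^T$. For a letter $a$ we have
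\[
\Gamma_{wa}=T_w(T_aT_a^T)T_w^T,\qquad c_{wa}-c_w=T_wt_a .
\]
The singular values of $T_a$ are at most $e^{-1/2}$, and hence at least $|\det T_a|\ge\delta^L$. By \eqref{eq:moments}, $\|c_{wa}-c_w\|_{\Gamma_w}=|t_a|\le p^{-L/2}$. So \eqref{eq:reg} holds with $\Lambda=\max\{1,2L\log(1/\delta)\}$ and $R=p^{-L/2}$.
\end{proof}

\begin{lem}\label{lem:alphabet}
Assume \eqref{eq:reg}. Fix a word $w$ and $n\ge1$, and let $v$ be the random extension of $w$ by $n$ letters, with its conditional law.
\begin{enumerate}
\item[(a)] $\|c_v-c_w\|_{\Gamma_w}\le3R$. Given $w$, also $\|X-c_w\|_{\Gamma_w}\le3R$ almost surely.
\item[(b)] $\E c_v=c_w$ and $\Cov(c_v)+\E\Gamma_v=\Gamma_w$.
\item[(c)] The convex hull of the possible values of $c_v-c_w$ contains $\{y:\|y\|_{\Gamma_w}\le1/(6R)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:norms} and \eqref{eq:reg}, $\|c_v-c_w\|_{\Gamma_w}\le R\sum_{i\ge0}e^{-i/2}\le3R$. Martingale convergence gives the rest of (a). Part (b) consists of the laws of total expectation and total covariance.

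For (c), let $\theta$ be a unit vector, put $Y=\langle\theta,\Gamma_w^{-1/2}(c_v-c_w)\rangle$, and let $M$ be the largest value of $Y$. Then $\E Y=0$ and $Y\ge-3R$, while $\E Y^2\ge1-e^{-1}\ge1/2$ by (b). From $\E(M-Y)(Y+3R)\ge0$ we get $3RM\ge1/2$. This bounds the support function of the convex hull from below in every direction, which proves (c).
\end{proof}

\subsection{Preliminaries on balanced families}

We shall shrink $k$ matrices at different speeds so that they remain balanced. The next lemma says that the speeds are then automatically comparable. It is essential that the bound does not depend on $k$.

\begin{lem}[Restriction to the diagonal]\label{lem:compare}
Let $(P_j)$ and $(P_j')$ be balanced families of $k$ matrices, and let $\Lambda\ge1$. Suppose that there are $h_j\ge0$ with
\[
e^{-\Lambda h_j}P_j\preceq P_j'\preceq e^{-h_j}P_j\qquad(1\le j\le k).
\]
Then $\max_jh_j\le\Lambda^d\min_jh_j$.
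\end{lem}

\begin{proof}
After a common congruence we may assume that
\[
\sum_jP_j=I,\qquad\sum_jP_j'=\diag(e^{-\sigma_1},\dots,e^{-\sigma_d}),\qquad0\le\sigma_1\le\dots\le\sigma_d .
\]
Keep only the diagonal entries in this basis, and form the $k\times d$ array
\[
D_{ja}=e^{\sigma_a}(P_j')_{aa}-(P_j)_{aa}.
\]
Each column sums to $1-1=0$. Each row sums to $d/k-d/k=0$, since both families are balanced. As $(P_j)_{aa}>0$, the hypothesis gives
\begin{equation}\label{eq:signs}
D_{ja}<0\ \text{ if }\sigma_a<h_j,\qquad\qquad D_{ja}>0\ \text{ if }\sigma_a>\Lambda h_j .
\end{equation}
No row is entirely negative or entirely positive. Hence $h_j\le\sigma_d$ and $\sigma_1\le\Lambda h_j$ for every $j$.

Suppose that $\sigma_{b+1}>\Lambda\sigma_b$ for some $b<d$, and let $J=\{j:h_j>\sigma_b\}$. By \eqref{eq:signs}, the entries with $j\in J$, $a\le b$ are negative, and the entries with $j\notin J$, $a>b$ are positive. At least one of these two blocks is non-empty. On the other hand, using the column sums and then the row sums,
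\[
\sum_{j\in J,\ a\le b}D_{ja}=-\sum_{j\notin J,\ a\le b}D_{ja}=\sum_{j\notin J,\ a>b}D_{ja}.
\]
This is a contradiction. Therefore $\max_jh_j\le\sigma_d\le\Lambda^{d-1}\sigma_1\le\Lambda^d\min_jh_j$.
\end{proof}

To find speeds that preserve balance we use the following form of a lemma of Knaster, Kuratowski and Mazurkiewicz.

\begin{lem}[\cite{KKM}]\label{lem:KKM}
Let $F_1,\dots,F_k$ be closed subsets of the simplex $\{h\in[0,\infty)^k:\sum_jh_j=S\}$, where $S>0$. If every point $h$ of the simplex lies in $F_j$ for some $j$ with $h_j>0$, then the $F_j$ have a common point.
\end{lem}

From now on we put
\begin{equation}\label{eq:constants}
N=\lceil2\Lambda^{2d}\rceil,\qquad K=e^{\Lambda N}.
\end{equation}
A \emph{path} is a continuous function $P(\cdot)$ from an interval to the positive definite matrices such that $e^{-\Lambda h}P(s)\preceq P(s+h)\preceq e^{-h}P(s)$ for $h\ge0$.

\begin{lem}\label{lem:advance}
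Let $P_1(\cdot),\dots,P_k(\cdot)$ be paths on $[0,N]$ such that $(P_j(0))$ is balanced. Then $(P_j(h_j))$ is balanced for some $h_1,\dots,h_k\in[2,N]$.
\end{lem}

\begin{proof}
Extend the paths by $P_j(s)=e^{N-s}P_j(N)$ for $s>N$. On the simplex with $S=2k\Lambda^d$ define
\[
P(h)=\sum_jP_j(h_j),\qquad\ell_j(h)=\tr\big(P(h)^{-1}P_j(h_j)\big),\qquad F_j=\{h:\ell_j(h)\le d/k\}.
\]
The $\ell_j$ are continuous and sum to $d$. Since $P(h)\preceq P(0)$, we have $\ell_j(h)\ge d/k$ whenever $h_j=0$. So some $j$ with $h_j>0$ has $\ell_j(h)\le d/k$. By Lemma \ref{lem:KKM} there is an $h$ in all the $F_j$, and there all the $\ell_j(h)$ equal $d/k$. The average of the $h_j$ is $2\Lambda^d$, so Lemma \ref{lem:compare} gives $2\le h_j\le2\Lambda^{2d}$.
\end{proof}

Now fix a $(\Lambda,R)$-regular measure and consider the following process. We hold $k$ words $w_1,\dots,w_k$, all initially empty. In each \emph{round} a schedule announces integers $n_1,\dots,n_k$, and then each $w_j$ is extended by $n_j$ letters. We write
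\[
c=\sum_jc_{w_j},\qquad\Gamma=\sum_j\Gamma_{w_j},
\]
and we mark the values after a round with a prime.

\begin{lem}[Schedule]\label{lem:schedule}
There is a deterministic schedule, depending only on the letters of earlier rounds, with $2\le n_j\le N$ and the following property. However the letters are chosen, at the start of every round
\begin{equation}\label{eq:small}
\Gamma_{w_j}\preceq\frac{dK}{k}\,\Gamma\qquad(1\le j\le k).
\end{equation}
Moreover, in every round
\begin{equation}\label{eq:step}
K^{-1}\Gamma_{w_j}\preceq\Gamma_{w_j'}\preceq e^{-2}\Gamma_{w_j},\qquad K^{-1}\Gamma\preceq\Gamma'\preceq e^{-2}\Gamma .
\end{equation}
\end{lem}

\begin{proof}
A word $w$ defines a path $P_w$ on $[0,|w|]$ as follows. At an integer $n$, let $P_w(n)=\Gamma_v$, where $v$ is the prefix of $w$ of length $n$. For $0\le t\le1$ put
\[
P_w(n+t)=P_w(n)^{1/2}\,H^t\,P_w(n)^{1/2},\qquad H=P_w(n)^{-1/2}P_w(n+1)P_w(n)^{-1/2}.
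\]
The eigenvalues of $H$ lie in $[e^{-\Lambda},e^{-1}]$, so this is a path. Extending the word extends the path.

The schedule keeps real numbers $s_j\ge0$, which lag behind the lengths of the words, such that
\begin{equation}\label{eq:invariant}
\big(P_{w_j}(s_j)\big)_j\text{ is balanced},\qquad\lceil s_j\rceil\le|w_j|\le\lceil s_j\rceil+N-2 .
\end{equation}
Initially $s_j=0$ and the $k$ matrices are equal, so \eqref{eq:invariant} holds. The schedule announces $n_j=\lceil s_j\rceil+N-|w_j|$, which lies in $[2,N]$. Once the letters are chosen, $P_{w_j'}$ is defined on all of $[s_j,s_j+N]$, and its value at $s_j$ has not changed. Apply Lemma \ref{lem:advance} to these pieces of the paths, fix one solution $h$, and put $s_j'=s_j+h_j$. Then $s_j'\le\lceil s_j\rceil+N=|w_j'|$ and $\lceil s_j'\rceil\ge\lceil s_j\rceil+2$. So \eqref{eq:invariant} holds again.

By \eqref{eq:invariant} we have $0\le|w_j|-s_j\le N$, and hence $\Gamma_{w_j}\preceq P_{w_j}(s_j)\preceq K\Gamma_{w_j}$. Therefore
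\[
\Gamma_{w_j}\preceq P_{w_j}(s_j)\preceq\frac dk\sum_iP_{w_i}(s_i)\preceq\frac{dK}{k}\,\Gamma .
\]
Finally, \eqref{eq:step} follows from \eqref{eq:reg} and $2\le n_j\le N$.
\end{proof}

\section{Covering and flattening guarantees}

The schedule works for every choice of letters. We first let a quantizer choose them.

\begin{thm}[Covering]\label{thm:cover}
Let $\mu$ be a $(\Lambda,R)$-regular measure on $\R^d$ with support $E$ and mean $b$. Let $K$ be as in \eqref{eq:constants} and put $k_0=\lceil36R^2d^3K^2\rceil$. For every $k\ge k_0$, the set $E^{(k)}$ contains both
\[
\mathcal E_k=\{x:\|x-kb\|_{\Gamma_\varnothing}\le\sqrt k\}\qquad\text{and}\qquad k_0b+(k-k_0)\conv E .
\]
\end{thm}

\begin{proof}
We may assume $b=0$ and $\Gamma_\varnothing=I$. Put $\ell=dK/k$, so that
\begin{equation}\label{eq:ell}
6Rd\sqrt{K\ell}\le1 .
\end{equation}
Fix $x\in\mathcal E_k$ and run the schedule of Lemma \ref{lem:schedule}, with state $u=x-c$. Initially $c=0$ and $\Gamma=kI$, so $\|u\|_\Gamma\le1$. We show that the letters can be chosen to preserve this bound.

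Let $\A_j$ be the set of vectors $c_v-c_{w_j}$, where $v$ extends $w_j$ by $n_j$ letters. Split the state as
\[
u=\sum_jy_j,\qquad y_j=\Gamma_{w_j}\Gamma^{-1}u .
\]
By \eqref{eq:small} and \eqref{eq:ell},
\[
\|y_j\|_{\Gamma_{w_j}}^2=u^T\Gamma^{-1}\Gamma_{w_j}\Gamma^{-1}u\le\ell\,\|u\|_\Gamma^2\le(6R)^{-2}.
\]
So $y_j\in\conv\A_j$ by Lemma \ref{lem:alphabet}(c). Write $u=\sum_jz_j$ as in Lemma \ref{lem:SF}. Let $q_j=z_j$ if $z_j\in\A_j$, and let $q_j$ be any element of $\A_j$ otherwise. Choose $w_j'$ with $c_{w_j'}-c_{w_j}=q_j$. The new state is
\[
u'=u-\sum_jq_j=\sum_j(z_j-q_j).
\]
At most $d$ terms of the last sum are non-zero, and $\|z_j-q_j\|_{\Gamma_{w_j}}\le6R$ by Lemma \ref{lem:alphabet}(a). Using \eqref{eq:norms} with \eqref{eq:step} and \eqref{eq:small}, we obtain
\[
\|u'\|_{\Gamma'}\le\sqrt K\,\|u'\|_\Gamma\le\sqrt K\cdot d\cdot6R\sqrt\ell\le1 .
\]

After $n$ rounds we have $\Gamma_{w_j}\preceq e^{-2n}I$, and so $|x-c|\le\sqrt k\,e^{-n}$. By Lemma \ref{lem:alphabet}(a), each $c_{w_j}$ is within $3Re^{-n}$ of $E$. Since $E^{(k)}$ is compact, it contains $x$.

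For the second set, note that $\conv E$ has diameter at most $6R$. By Lemma \ref{lem:SF}, every point of $(k-k_0)\conv E$ is within $6Rd$ of $E^{(k-k_0)}$, where $E^{(0)}=\{0\}$. The first part shows that $E^{(k_0)}\supseteq B(0,\sqrt{k_0})\supseteq B(0,6Rd)$. Hence $(k-k_0)\conv E\subseteq E^{(k-k_0)}+E^{(k_0)}=E^{(k)}$.
\end{proof}

Next we draw the letters at random. By \eqref{eq:small}, each round then adds many small independent vectors, so a central limit estimate applies at every scale. Hochman \cite{Ho} uses the central limit theorem scale by scale in a similar way, with dyadic cells in place of our ellipsoids.

\begin{thm}[Flattening]\label{thm:flat}
Let $\mu$ be a $(\Lambda,R)$-regular measure on $\R^d$. There are $C$ and $k_1$, depending only on $d,\Lambda,R$, with the following property. For each $k\ge k_1$ there is a constant $C_k$, which may also depend on $\mu$, such that for $0<r\le1$,
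\begin{align}
\mu^{*k}(B(x,r))&\le C_k\,r^{\,d-C/\sqrt k}&&\text{for all }x\in\R^d,\label{eq:upper}\\
\mu^{*k}(B(x,r))&\ge C_k^{-1}r^{\,d+C/\sqrt k}&&\text{for all }x\in\mathcal E_k .\label{eq:lower}
\end{align}
\end{thm}

\begin{proof}
Take independent copies $\omega^1,\dots,\omega^k$ of $\omega$, so that $S=\sum_jX(\omega^j)$ has law $\mu^{*k}$. Run the schedule, reading the letters of $w_j$ from $\omega^j$. The schedule uses only letters already read. Hence a given history occurs exactly when each $\omega^j$ begins with the corresponding $w_j$. Conditionally on the history, the extensions $w_j'$ are therefore independent, with the laws in Lemma \ref{lem:alphabet}.

Let $\gamma_{c,\Gamma}$ be the Gaussian density with mean $c$ and covariance $\Gamma$, and put
\[
\psi_{c,\Gamma}(x)=(\det\Gamma)^{-1/2}\exp(-\|x-c\|_\Gamma).
\]
Below, $A$ and $A_1,A_2,\dots$ depend only on $d,\Lambda,R$. We claim that, conditionally on any history and at every point of $\R^d$,
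\begin{equation}\label{eq:oneround}
\big|\E\gamma_{c',\Gamma'}-\gamma_{c,\Gamma}\big|\le Ak^{-1/2}\,\psi_{c,\Gamma},\qquad\E\psi_{c',\Gamma'}\le A\gamma_{c,\Gamma}+\tfrac12\psi_{c,\Gamma}.
\end{equation}

\emph{Proof of the claim.} Both inequalities are invariant under affine changes of variable, so we may assume $c=0$ and $\Gamma=I$. Let $G_1,\dots,G_k,\widetilde G_1,\dots,\widetilde G_k$ be standard Gaussian vectors, independent of each other and of the letters. Using \eqref{eq:step}, define
\[
Y_j=c_{w_j'}-c_{w_j},\qquad Z_j=Y_j+\big(\Gamma_{w_j'}-K^{-1}\Gamma_{w_j}\big)^{1/2}G_j,\qquad\widetilde Z_j=\big((1-K^{-1})\Gamma_{w_j}\big)^{1/2}\widetilde G_j .
\]
By Lemma \ref{lem:alphabet}(b), $Z_j$ and $\widetilde Z_j$ have mean zero and the same covariance. With $\varphi=\gamma_{0,I/K}$, convolution of Gaussians gives
\begin{equation}\label{eq:two}
\E\gamma_{c',\Gamma'}(x)=\E\varphi\Big(x-\sum_jZ_j\Big),\qquad\gamma_{0,I}(x)=\E\varphi\Big(x-\sum_j\widetilde Z_j\Big).
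\end{equation}

By \eqref{eq:small} we have $\|\Gamma_{w_j}\|\le dK/k$, and so $|Y_j|\le3R\sqrt{dK/k}$. Let $V$ be any one of $Y_j,Z_j,\widetilde Z_j$. Integrating out the Gaussian part and applying Hoeffding's lemma to $Y_j$ gives the first of the bounds
\[
\E e^{\langle\theta,V\rangle}\le e^{A_1|\theta|^2/k}\quad(\theta\in\R^d),\qquad\qquad\E|V|^3e^{|V|}\le A_1k^{-3/2}.
\]
The second holds because $|V|\le\sqrt{dK/k}\,(3R+|G_j|+|\widetilde G_j|)$. Since $e^{2|y|}\le\sum_{\theta\in\{-2,2\}^d}e^{\langle\theta,y\rangle}$, every sum $W$ of such vectors with distinct indices satisfies $\E e^{2|W|}\le A_2$.

Now follow Lindeberg's method, replacing $Z_j$ by $\widetilde Z_j$ in \eqref{eq:two} one index at a time. The third derivatives of $\varphi$ at $y$ are $O(e^{-|y|})$. So $\varphi(y-z)$ differs from its second-order Taylor polynomial in $z$ by at most $A_3|z|^3e^{|z|}e^{-|y|}$. Apply this with $y=x-W$, where $W$ is the sum of the other $k-1$ vectors. The Taylor polynomials for $Z_j$ and $\widetilde Z_j$ have the same expectation. Thus one replacement changes the expectation by at most
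\[
2A_3\cdot A_1k^{-3/2}\cdot e^{-|x|}\,\E e^{|W|}\le2A_1A_2A_3\,k^{-3/2}e^{-|x|}.
\]
Summing over $j$ proves the first inequality in \eqref{eq:oneround}.

For the second, \eqref{eq:step} gives $\det\Gamma'\ge K^{-d}$ and $\|x-c'\|_{\Gamma'}\ge2|x-c'|$. Since $c'=\sum_jY_j$,
\[
\E\psi_{c',\Gamma'}(x)\le K^{d/2}A_2\,e^{-2|x|}.
\]
The right side is at most $\frac12e^{-|x|}$ outside a fixed ball. Inside that ball it is at most $A\gamma_{0,I}(x)$ if $A$ is large enough. This proves the claim.

\emph{Iteration.} Put $\beta=4Ak^{-1/2}$, $\epsilon=A\beta$ and $\Phi^\pm_{c,\Gamma}=\gamma_{c,\Gamma}\pm\beta\psi_{c,\Gamma}$. Choose $k_1$ so that $\epsilon\le1/4$ and $\beta<(2\pi)^{-d/2}e^{-2}$ for $k\ge k_1$. By \eqref{eq:oneround},
\begin{align*}
\E\Phi^+_{c',\Gamma'}&\le(1+\epsilon)\gamma_{c,\Gamma}+\tfrac34\beta\psi_{c,\Gamma}\le(1+\epsilon)\Phi^+_{c,\Gamma},\\
\E\Phi^-_{c',\Gamma'}&\ge(1-\epsilon)\gamma_{c,\Gamma}-\tfrac34\beta\psi_{c,\Gamma}\ge(1-\epsilon)\Phi^-_{c,\Gamma}.
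\end{align*}
Normalize $\mu$ to have mean $0$ and covariance $I$; this affects only $C_k$. Let $c$ and $\Gamma$ now denote the values after $n$ rounds. Then
\begin{equation}\label{eq:iterated}
\E\Phi^+_{c,\Gamma}\le(1+\epsilon)^n\,\Phi^+_{0,kI},\qquad\E\Phi^-_{c,\Gamma}\ge(1-\epsilon)^n\,\Phi^-_{0,kI}.
\end{equation}
Put $r_n=3Rke^{-n}$. Since $\Gamma_{w_j}\preceq e^{-2n}I$, we have $\|\Gamma\|^{1/2}\le r_n$, and $|S-c|\le r_n$ almost surely. In the rest of the proof, $\lesssim$ hides constants that are independent of $n$ and $x$.

If $|S-x|\le r_n$, then $B(x,3r_n)$ contains the ellipsoid $\{y:\|y-c\|_\Gamma\le1\}$. The $\gamma_{c,\Gamma}$-mass of this ellipsoid is a positive number depending only on $d$. So \eqref{eq:iterated} gives
\[
\mu^{*k}(B(x,r_n))\lesssim\E\int_{B(x,3r_n)}\Phi^+_{c,\Gamma}\lesssim(1+\epsilon)^nr_n^d\lesssim r_n^{\,d-\epsilon}.
\]

For the lower bound, there is an $M=M(\beta,d)$ such that $\Phi^-_{c,\Gamma}(y)\le0$ whenever $\|y-c\|_\Gamma>M$. Hence $\int_{B(x,r_n)}\Phi^-_{c,\Gamma}$ is at most $1$, and it can be positive only if $|S-x|\le(M+2)r_n$. By the choice of $k_1$, the function $\Phi^-_{0,kI}$ has a positive minimum on $B(0,2\sqrt k)$. So for $|x|\le\sqrt k$ and $r_n\le\sqrt k$,
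\[
\mu^{*k}\big(B(x,(M+2)r_n)\big)\ge\E\int_{B(x,r_n)}\Phi^-_{c,\Gamma}\gtrsim(1-\epsilon)^nr_n^d\gtrsim r_n^{\,d+2\epsilon}.
\]
As $r_{n+1}=r_n/e$, monotonicity in $r$ gives \eqref{eq:upper} and \eqref{eq:lower} with $C=8A^2$.
\end{proof}

For self-affine sets and measures, the two theorems give the results announced in the introduction.

\begin{cor}[Arithmetic thickness of self-affine sets]\label{cor:main}
Let $E\subset\R^d$ be the self-affine set of $m$ maps satisfying \eqref{eq:ifs}. Then $E$ is arithmetically thick if and only if it is not contained in a hyperplane. In that case there are an integer $k_0=k_0(d,m,\rho,\delta)$ and a point $b$ such that, for all $k\ge k_0$, the set $E^{(k)}$ has non-empty interior and contains $k_0b+(k-k_0)\conv E$. Moreover, every self-affine measure of these maps satisfies \eqref{eq:upper} and \eqref{eq:lower} for all large $k$.
\end{cor}

\begin{proof}
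If $E$ lies in a hyperplane, so does every $E^{(k)}$. Otherwise apply Lemma \ref{lem:selfaffine} with $p_i=1/m$, followed by Theorem \ref{thm:cover}. For the last assertion apply the same lemma with the given weights, followed by Theorem \ref{thm:flat}.
\end{proof}

The upper bound has the following standard consequences.

\begin{cor}[$L^2$-flattening and growth of dimension]\label{cor:fourier}
Let $\mu$ be a self-affine measure whose support $E$ is not contained in a hyperplane. For all large $k$, \eqref{eq:flat} holds with $\epsilon=C/\sqrt k$, and every non-empty Borel set $F\subset\R^d$ satisfies
\[
\dim_H(E+F)\ge\dim_HF+\frac{d-\epsilon-\dim_HF}{k}.
\]
In particular, $\dim_H(E+F)>\dim_HF$ whenever $\dim_HF<d$.
\end{cor}

\begin{proof}
We use two facts about a compactly supported probability measure $\nu$ on $\R^d$; see \cite{Ma}. If $\nu(B(x,r))=O(r^t)$ uniformly in $x$, then $\int_{|\xi|\le\lambda}|\widehat\nu|^2=O(\lambda^{d-t})$. If the latter bound holds, then the support of $\nu$ has Hausdorff dimension at least $t$.

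The first fact, applied to $\mu^{*k}$, gives \eqref{eq:flat}. Let $t=0$ or $0<t<\dim_HF$. Frostman's lemma gives a $\nu$ supported on a compact subset of $F$ with $\nu(B(x,r))=O(r^t)$. By H\"older's inequality and $|\widehat\nu|\le1$,
\[
\int_{|\xi|\le\lambda}|\widehat\mu\,\widehat\nu|^2\le\Big(\int_{|\xi|\le\lambda}|\widehat\mu|^{2k}\Big)^{1/k}\Big(\int_{|\xi|\le\lambda}|\widehat\nu|^2\Big)^{1-1/k}=O\big(\lambda^{\,d-t-(d-\epsilon-t)/k}\big).
\]
Apply the second fact to $\mu*\nu$ and let $t$ tend to $\dim_HF$.
\end{proof}

Because reducible systems are allowed, we can also treat non-linear images. The lift used below generalizes the self-affinity of the moment curve; see \cite{FK,AK}.

\begin{cor}[Polynomial images]\label{cor:poly}
Let $\mu$ be a self-affine measure on $\R^d$ with support $E$. Let $Q:\R^d\to\R^n$ be a polynomial map such that $Q(E)$ is not contained in a hyperplane. Then $Q(E)$ is arithmetically thick and $\mu\circ Q^{-1}$ is $L^2$-flattening.
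\end{cor}

\begin{proof}
Let $g$ be the degree of $Q$. For $\tau>0$ put $\Psi(x)=(x,\tau x^{\otimes2},\dots,\tau^{g-1}x^{\otimes g})$. Expanding the tensor powers of $T_ix+t_i$ shows that $\Psi\circ f_i=\widetilde f_i\circ\Psi$ for an affine map $\widetilde f_i$. Its linear part is block triangular, with diagonal blocks $T_i,T_i^{\otimes2},\dots,T_i^{\otimes g}$ and other blocks of size $O(\tau)$. For small $\tau$, the $\widetilde f_i$ are therefore invertible contractions. They preserve the affine hull $H$ of $\Psi(E)$. So $\Psi(E)$ and $\mu\circ\Psi^{-1}$ are self-affine in $H$, and Corollary \ref{cor:main} applies there.

Identify $H$ with $\R^{d'}$. On $E$ we have $Q=\pi\circ\Psi$ for an affine map $\pi:\R^{d'}\to\R^n$, and $\pi$ is onto by the hypothesis on $Q(E)$. Translating $Q$, we may take $\pi$ linear. Since $\pi$ is open and commutes with sums, $Q(E)$ is arithmetically thick. The $\pi$-preimage of a ball of radius $r\le1$ meets the bounded set $\Psi(E)^{(k)}$ in a set covered by $O(r^{n-d'})$ balls of radius $r$. Hence $\mu\circ Q^{-1}$ satisfies \eqref{eq:upper} with $n$ in place of $d$, and flattening follows as in Corollary \ref{cor:fourier}.
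\end{proof}

\begin{remark}
The two theorems also apply to constructions in which the affine maps change from piece to piece, as long as \eqref{eq:reg} holds. For fixed $\Lambda>1$, the bound $k_0$ of Theorem \ref{thm:cover} is doubly exponential in $d$. We do not claim that this bound, or the rate $k^{-1/2}$, is optimal.
\end{remark}

\section{Examples}

We close with a system that falls outside the three cases of \cite{FW}, and with three examples that mark the limits of the results.

Let $\mathcal C$ be the middle-thirds Cantor set. The set $\{(x,x^2,x^3):x\in\mathcal C\}$ is self-affine, with linear parts
\[
\begin{pmatrix}1/3&0&0\\0&1/9&0\\0&0&1/27\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1/3&0&0\\4/9&1/9&0\\4/9&2/9&1/27\end{pmatrix}.
\]
These matrices do not commute, and they have a common invariant line. Corollary \ref{cor:main} applies to this set. It applies with the same $k_0$ to every other choice of two translations for which the self-affine set does not lie in a plane.

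The number of summands must depend on $\delta$. For the maps $\delta x$ and $\delta x+1$ on the line, $E^{(k)}$ is generated by $k+1$ maps of ratio $\delta$. It therefore has measure zero whenever $k+1<1/\delta$.

Invertibility cannot be dropped. The constant maps onto the vertices of a simplex generate a finite set that lies in no hyperplane.

Finally, the exponent in \eqref{eq:upper} cannot in general be raised to $d$, however large $k$ is. The Fourier transform of the natural measure on $\mathcal C$ does not tend to zero at infinity, so none of its convolution powers is absolutely continuous.

\end{document}
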